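\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\EDeg}{EDdegree}
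\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}

\title[The Frobenius inner product minimizes the ED degree]{Short proofs that the Frobenius inner product minimizes the algebraic complexity of rank-one approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozhasov, Muniz, Qi and Sodomaco proved that a generic real $m\times n$ matrix has at least $\min(m,n)$ real critical rank-one approximations, whatever the inner product. We deduce this theorem and its symmetric analogue from the Borsuk-Ulam theorem, in a form that applies to every data matrix. By a second short argument, independent of the first, we prove their conjecture that the Frobenius inner product minimizes the Euclidean Distance degree of every Segre-Veronese variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be an inner product on a space of real tensors, and put $q(v)=Q(v,v)$. To approximate a \emph{data tensor} $u$ by a tensor of rank one is to solve
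\begin{equation}\label{eq: problem}
\min_{\rank v=1} q(u-v)\,.
\end{equation}
The critical points of $v\mapsto q(u-v)$ on the manifold of rank-one tensors are the \emph{critical rank-one approximations} of $u$. For general $u$, the number of complex ones is the \emph{Euclidean Distance (ED) degree} \cite{DHOST}, which measures the algebraic complexity of \eqref{eq: problem}. For the Frobenius inner product $Q_F$ it was computed by Friedland and Ottaviani \cite{FO}. For other inner products it depends on the singularities of the intersection of the quadric $\{q=0\}$ with the variety of rank-one tensors, see \cite{AH,MRW20,MRW26}.

Kozhasov, Muniz, Qi and Sodomaco conjectured that no inner product has a smaller ED degree than $Q_F$ \cite[Conjecture 3.9]{KMQS}. Their main theorem confirms this for matrices, and does so by counting real points. For every $Q$, a generic real $m\times n$ matrix has at least $\min(m,n)$ real critical rank-one approximations, and a generic real symmetric $m\times m$ matrix has at least $m$ symmetric ones \cite[Theorems 4.1 and 4.2]{KMQS}. In the rectangular case, their proof trivializes a sphere bundle over a sphere, computes its Betti numbers, and shows by transversality that a generic $u$ defines a Morse function on it. It then improves the strong Morse inequalities one index at a time by a parity argument, treating square and nonsquare formats separately. With other methods, they prove the conjecture for $Q$ near $Q_F$, for binary forms and for ternary cubics \cite[Theorem 3.12, Corollaries 5.10 and 5.15]{KMQS}.

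\subsection*{Main contributions}
In Section \ref{sec: matrices} we give a simpler proof of the theorem on matrices. For fixed $x$, minimizing $q(u-x\otimes y)$ over $y$ is an orthogonal projection. What remains is an even function of $x$ on a single sphere, and such a function has many critical points by the Borsuk-Ulam theorem (Lemma \ref{lem: even}). The proof needs no bundles, Betti numbers, Morse inequalities or distinction between formats. It does not need the critical points to be nondegenerate either, so it gives a bound for every $u$.

Both ingredients are classical. The elimination of $y$ is the variable projection method of Golub and Pereyra \cite{GP73}, and Manton, Mahony and Hua \cite{MMH} used such an elimination to reduce weighted low-rank approximation to a problem on a Grassmannian. Lemma \ref{lem: even} is a version of the theorem of Lusternik and Schnirelmann on even functions \cite{LS}, close to that of Clark \cite{Clark}. We prove it in full.

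In Section \ref{sec: tensors} we prove the conjecture for all formats (Theorem \ref{thm: tensors}). One degeneration of the data tensor thus replaces the separate arguments for the three other cases above. We know of no earlier proof of the conjecture. The two sections are independent of each other, and neither uses a result of \cite{KMQS}.

\section{Preliminaries}\label{sec: prelim}

\subsection{ED degrees of Segre-Veronese varieties}
Fix integers $n_1,\ldots,n_k\ge0$ and $d_1,\ldots,d_k\ge1$, and put $S^\bd V=S^{d_1}\C^{n_1+1}\otimes\cdots\otimes S^{d_k}\C^{n_k+1}$. The map
\[
\nu(x)=x_1^{d_1}\otimes\cdots\otimes x_k^{d_k}\,,\qquad x_i=(x_{i0},\ldots,x_{in_i})\in\C^{n_i+1}\,,
\]
embeds $\PP^\bn=\PP^{n_1}\times\cdots\times\PP^{n_k}$ in $\PP(S^\bd V)$ as the \emph{Segre-Veronese variety} $\sV_{\bd,\bn}$. The rank-one tensors are the nonzero tensors $\lambda\,\nu(x)$ with $\lambda\in\C$. Matrices correspond to $\bd=(1,1)$, and symmetric matrices to $\bd=(2)$.

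An inner product $Q$ is a positive definite symmetric bilinear form on the real tensors. We extend it to $S^\bd V$ as a complex bilinear form. For $u$ outside a proper algebraic subset of $S^\bd V$, the function $v\mapsto q(u-v)$ has a finite and constant number of critical points on the complex manifold of rank-one tensors \cite{DHOST}. This number is $\EDeg_Q(\sV_{\bd,\bn})$. A \emph{Frobenius inner product} is one that satisfies $Q_F(\nu(x),\nu(y))=\prod_iQ_i(x_i,y_i)^{d_i}$ for some inner products $Q_i$ on $\R^{n_i+1}$.

\subsection{Critical points of even functions}
Let $\bS=\bS^{m-1}$ be the standard unit sphere in $\R^m$. The Borsuk-Ulam theorem \cite{Borsuk} says that any $r-1$ continuous odd real functions on $\bS^{r-1}$ have a common zero. In the next proof we apply it to long gradient trajectories. This device comes from cup-length estimates in Morse and Floer theory, see \cite{Hofer,AlbersHein}.

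\begin{lemma}\label{lem: even}
Let $g\colon\bS\to\R$ be smooth and even. Suppose that $g>0$ on $\bS\cap W$, where $W\subset\R^m$ is a linear subspace of dimension $r$. Then $g$ has at least $r$ pairs $\pm x$ of critical points with $g(x)>0$.
\end{lemma}

\begin{proof}
We may assume that $r\ge1$ and that the compact set $K=\{g\ge\min_{\bS\cap W}g\}$ contains only finitely many critical points. Choose a linear form $\ell$ that vanishes at none of them. The flow $\varphi_t$ of $\nabla g$ is odd, and it maps $K$ into $K$ for $t\ge0$. The compact set $K\cap\ker\ell$ contains no critical point, so there is $\delta>0$ with
\begin{equation}\label{eq: gain}
g(\varphi_1(x))\ge g(x)+\delta\qquad\text{for all }x\in K\cap\ker\ell\,.
\end{equation}

Let $T>1$. By the Borsuk-Ulam theorem, some $w\in\bS\cap W$ satisfies $\ell(\varphi_{jT}(w))=0$ for $j=1,\ldots,r-1$. The total increase of $g$ along the trajectory of $w$ is $\int_0^\infty|\nabla g(\varphi_t(w))|^2\,\dd t\le\max g$. Hence for each $j=0,\ldots,r-1$ there is a point $x_j=\varphi_{t_j}(w)$ with
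\[
jT+1\le t_j\le(j+1)T\qquad\text{and}\qquad|\nabla g(x_j)|^2\le\frac{\max g}{T-1}\,.
\]
For $j\ge1$ the interval $[t_{j-1},t_j]$ contains $[jT,jT+1]$, so \eqref{eq: gain} gives $g(x_j)\ge g(x_{j-1})+\delta$. Let $T\to\infty$ along a sequence for which $x_0,\ldots,x_{r-1}$ converge. The limits are critical points in $K$ at which $g$ takes $r$ different values.
\end{proof}

\section{Critical rank-one approximations of matrices}\label{sec: matrices}

\begin{theorem}\label{thm: matrices}
Let $Q$ be an inner product on $\R^m\otimes\R^n$, let $u\in\R^m\otimes\R^n$, and let $r$ be the rank of the bilinear form $B_u(x,y)=Q(u,x\otimes y)$. Then $v\mapsto q(u-v)$ has at least $r$ critical points on the manifold of real rank-one matrices.
\end{theorem}

\begin{proof}
For $x\in\bS$, let $x\otimes y(x)$ be the $Q$-orthogonal projection of $u$ onto the subspace $x\otimes\R^n$. The map $x\mapsto y(x)$ is smooth by Cramer's rule, so
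\[
g(x)\coloneqq q(u)-q(u-x\otimes y(x))=q(x\otimes y(x))
\]
is a smooth, even, nonnegative function. It vanishes only where $B_u(x,\cdot)=0$. Apply Lemma \ref{lem: even}, taking for $W$ a complement of the left kernel of $B_u$. We obtain $r$ pairs $\pm x$ of critical points of $g$ with $y(x)\ne0$.

Let $x$ be one of them and put $y=y(x)$. The residual $u-x\otimes y$ is $Q$-orthogonal to $x\otimes\R^n$ by construction. Therefore, for every $\xi\in T_x\bS$,
\[
0=\dd_xg(\xi)=2\,Q\bigl(u-x\otimes y,\ \xi\otimes y+x\otimes\dd_xy(\xi)\bigr)=2\,Q(u-x\otimes y,\ \xi\otimes y)\,.
\]
So the residual is $Q$-orthogonal to $T_x\bS\otimes y+x\otimes\R^n$, the tangent space at $x\otimes y$ to the manifold of rank-one matrices. This says that $x\otimes y$ is a critical point. Different pairs $\pm x$ give matrices with different column spaces.
\end{proof}

\begin{theorem}\label{thm: symmetric}
Let $Q$ be an inner product on $S^2\R^m$, let $u\in S^2\R^m$, and let $r$ be the rank of the symmetric bilinear form $B_u$ with $B_u(x,x)=Q(u,x\otimes x)$. Then $v\mapsto q(u-v)$ has at least $r$ critical points on the manifold of real symmetric rank-one matrices.
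\end{theorem}

\begin{proof}
For $x\in\bS$, put $\sigma(x)=x\otimes x/\sqrt{q(x\otimes x)}$ and $g(x)=Q(u,\sigma(x))$. The map $(\lambda,\pm x)\mapsto\lambda\,\sigma(x)$ identifies $(\R\setminus\{0\})\times(\bS/\pm)$ with the manifold in question, and
\[
q(u-\lambda\,\sigma(x))=q(u)-g(x)^2+(\lambda-g(x))^2\,.
\]
So each pair $\pm x$ of critical points of $g$ with $g(x)\neq0$ gives its own critical point $g(x)\sigma(x)$. Let $(r_+,r_-)$ be the signature of $B_u$. Lemma \ref{lem: even}, applied to $g$ and to $-g$, gives $r_+$ such pairs with $g>0$ and $r_-$ with $g<0$.
\end{proof}

Theorems 4.1 and 4.2 of \cite{KMQS} are the case of maximal rank.

\begin{corollary}\label{cor: generic}
For every inner product $Q$, a generic real $(n_1+1)\times(n_2+1)$ matrix has at least $\min(n_1,n_2)+1$ real critical rank-one approximations, and a generic real symmetric matrix of size $n+1$ has at least $n+1$ real critical symmetric rank-one approximations. In particular,
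\begin{align*}
\EDeg_Q(\sV_{(1,1),\bn})&\ge\EDeg_{Q_F}(\sV_{(1,1),\bn})=\min(n_1,n_2)+1\,,\\
\EDeg_Q(\sV_{2,n})&\ge\EDeg_{Q_F}(\sV_{2,n})=n+1\,.
\end{align*}
\end{corollary}

\begin{proof}
The map $u\mapsto B_u$ is a linear isomorphism onto the space of (symmetric) bilinear forms, so $B_u$ has maximal rank for generic $u$. Real critical points are complex critical points, and real data are Zariski dense, so the same lower bounds hold for the ED degrees. The values for $Q_F$ are classical: the critical points are the summands of the singular value decomposition, respectively the spectral decomposition, of $u$, see \cite[Example 2.3 and \S8]{DHOST}.
\end{proof}

\begin{remark}
The only genericity we use is that $B_u$ has maximal rank. This amounts to saying that $0$ is not a critical value of $Q(u,\cdot)$ on the rank-one matrices of unit norm, which the proofs in \cite{KMQS} also use. The bound $r$ is sharp for every $r$: take $Q=Q_F$ and a diagonal matrix $u$ whose nonzero entries are $r$ different positive numbers.
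\end{remark}

\begin{remark}
The proof in \cite{KMQS} also gives information on Morse indices, which we recover as follows. In Theorem \ref{thm: matrices}, suppose that $r=m\le n$ and that all critical points are nondegenerate. At a critical point, the Hessian of $q(u-x\otimes y)$ on $\bS\times\R^n$ has a positive definite $y$-block, whose Schur complement is the Hessian of $-g$. So $-g$ is a Morse function on $\R\PP^{m-1}$ with the same indices. By the weak Morse inequalities over $\Z/2$, each of the indices $0,\ldots,m-1$ occurs.
\end{remark}

\section{Minimum ED degrees for all Segre-Veronese varieties}\label{sec: tensors}

In this section we prove \cite[Conjecture 3.9]{KMQS}.

\begin{theorem}\label{thm: tensors}
For all $\bd$ and $\bn$ and every inner product $Q$, we have
\[
\EDeg_Q(\sV_{\bd,\bn})\ge\EDeg_{Q_F}(\sV_{\bd,\bn})\,.
\]
\end{theorem}

Put $\widehat h_i=d_1h_1+\cdots+d_kh_k-h_i$. The formula of Friedland and Ottaviani \cite{FO}, see also \cite[\S8]{DHOST}, states that the right-hand side is the coefficient of $h_1^{n_1}\cdots h_k^{n_k}$ in $\prod_{i=1}^k\sum_{j=0}^{n_i}\widehat h_i^{\,j}h_i^{n_i-j}$. Expanding the product gives
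\begin{equation}\label{eq: FO}
\EDeg_{Q_F}(\sV_{\bd,\bn})=\sum_{\balpha}N_{\balpha}\,,\qquad N_{\balpha}\coloneqq\text{coefficient of }\prod_ih_i^{\alpha_i}\text{ in }\prod_i\widehat h_i^{\,\alpha_i}\,,
\end{equation}
where $\balpha$ runs over the integer vectors with $0\le\alpha_i\le n_i$. When all $d_i=1$, the $N_{\balpha}$ are the B\'ezout numbers that count totally mixed Nash equilibria \cite{MM,Vidunas}; see \cite{APS} for a comparison with the count in \cite{FO}.

Given $Q$, we will construct a data tensor with a separate cluster of $N_{\balpha}$ critical points for each $\balpha$. Let $\sH_\bd$ be the space of complex forms of multidegree $\bd$ in $x$, and put $p(x)=q(\nu(x))$. This is a real form of multidegree $2\bd$, positive whenever all $x_i$ are real and nonzero.

\begin{lemma}\label{lem: quotient}
For every $f\in\sH_\bd$, the function $f^2/p$ on $\PP^\bn\setminus\{fp=0\}$ has at most $\EDeg_Q(\sV_{\bd,\bn})$ nondegenerate critical points.
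\end{lemma}

\begin{proof}
The map $u\mapsto Q(u,\nu(\cdot))$ is an isomorphism from $S^\bd V$ to $\sH_\bd$. Any finite set of nondegenerate critical points survives a small perturbation of $f$, so we may assume that $f=Q(u,\nu(\cdot))$ with $u$ general. The identity
\[
q(u-\lambda\,\nu(x))=q(u)-\frac{f(x)^2}{p(x)}+p(x)\left(\lambda-\frac{f(x)}{p(x)}\right)^2
\]
shows that each critical point $x$ of $f^2/p$ off $\{fp=0\}$ gives its own critical rank-one approximation $\frac{f(x)}{p(x)}\,\nu(x)$ of $u$.
\end{proof}

We study the numerator and the denominator separately, on the affine spaces
\[
A^-_{\balpha}=\{x\mid x_{i\alpha_i}=1,\ x_{ij}=0\text{ for }j>\alpha_i\}\,,\qquad
A^+_{\balpha}=\{x\mid x_{i\alpha_i}=1,\ x_{ij}=0\text{ for }j<\alpha_i\}\,,
\]
where the conditions are imposed for all $i$. By convention, a function on a single point has one critical point, and it is nondegenerate.

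\begin{lemma}\label{lem: numerator}
For almost every $f\in\sH_\bd$, the restriction of $f$ to $A^-_{\balpha}$ has $N_{\balpha}$ nondegenerate critical points at which $f\ne0$.
\end{lemma}

\begin{proof}
The variables $x_{ij}$ with $j>\alpha_i$ play no role, so we may assume that $\balpha=\bn$. Consider on $\PP^\bn$ the system
\begin{equation}\label{eq: system}
\frac{\partial f}{\partial x_{ij}}=0\,,\qquad 1\le i\le k,\quad 0\le j<n_i\,.
\end{equation}
It has $n_i$ equations of class $\widehat h_i$ for each $i$, where $h_i$ is the hyperplane class of $\PP^{n_i}$. By Bertini's theorem, we may assume that $f$ has no singular zero on any of the products of projective spaces $Y_I=\{x_{in_i}=0\text{ for }i\in I\}$, $I\subset\{1,\ldots,k\}$.

Let $x$ be a solution and put $I=\{i\mid x_{in_i}=0\}$. Euler's identity gives
\begin{equation}\label{eq: Euler}
x_{in_i}\frac{\partial f}{\partial x_{in_i}}(x)=d_if(x)\qquad\text{for all }i\,.
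\end{equation}
If $f(x)=0$, then $\partial f/\partial x_{in_i}$ vanishes at $x$ for all $i\notin I$, and $x$ is a singular zero of $f|_{Y_I}$. Hence $f(x)\neq0$, and then \eqref{eq: Euler} forces $I=\emptyset$. So the solutions of \eqref{eq: system} are exactly the critical points of $f$ on the chart $A^-_\bn$. On this chart $\sH_\bd$ contains all linear functions, so by Sard's theorem these critical points are nondegenerate for almost every $f$. All solutions are then simple, and the multihomogeneous B\'ezout theorem \cite[Chapter 4]{Shafarevich} says that there are $N_\bn$ of them.
\end{proof}

The next lemma is where the positivity of $Q$ enters. Let $G=\prod_i\GL(n_i+1,\R)$.

\begin{lemma}\label{lem: denominator}
For almost every $\gamma\in G$, the restriction of $p\circ\gamma$ to $A^+_{\balpha}$ has a nondegenerate critical point at which $p\circ\gamma\ne0$.
\end{lemma}

\begin{proof}
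Let $A$ be the set of real points of $A^+_{\balpha}$. On $A$ we have $|x_i|\ge1$ and $p(\gamma x)\ge c\prod_i|x_i|^{2d_i}$ for some $c=c(\gamma)>0$. So $p\circ\gamma$ attains a positive minimum on $A$. It remains to show that, for almost every $\gamma$, zero is a regular value of $\Phi(\gamma,\cdot)$, where
\[
\Phi\colon G\times A\to\R^{\dim A}\,,\qquad\Phi(\gamma,x)=\left(\frac{\partial(p\circ\gamma)}{\partial x_{ij}}(x)\right)_{i,\ j>\alpha_i}\,.
\]
By the parametric form of Sard's theorem \cite[Chapter 2, \S3]{GP74}, it suffices that $\Phi$ be a submersion.

Fix $(\gamma,x)$, an index $i$, and $j>\alpha_i$. Let $\tau_s\in G$ act on the $i$-th factor by the shear $v\mapsto v+s\,(v_j-x_{ij}v_{\alpha_i})\,x_i$, and trivially on the others. This shear fixes $x_i$, sends $e_j$ to $e_j+s\,x_i$, and fixes the other basis vectors $e_l$ with $l>\alpha_i$. By Euler's identity, $\Phi(\gamma\tau_s,x)-\Phi(\gamma,x)$ has entry $2d_i\,p(\gamma x)\,s$ in position $(i,j)$ and zeros elsewhere. Since $p(\gamma x)>0$, the map $\Phi$ is a submersion.
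\end{proof}

We now combine these critical points by rescaling the variables with powers of a small parameter, in the spirit of polyhedral homotopies \cite{HS}.

\begin{proof}[Proof of Theorem \ref{thm: tensors}]
Choose $f$ and $\gamma$ for which Lemmas \ref{lem: numerator} and \ref{lem: denominator} hold for all $\balpha$. Lemma \ref{lem: quotient} is unaffected by the change of coordinates $\gamma$, so we rename $p\circ\gamma$ as $p$. For $t\ne0$, let $f_t\in\sH_\bd$ be obtained from $f$ by the substitution $x_{ij}\mapsto t^jx_{ij}$.

Fix $\balpha$. On the chart of $\PP^\bn$ where all $x_{i\alpha_i}\neq0$, introduce coordinates $z=(z_{ij})_{j\ne\alpha_i}$ by
\begin{equation}\label{eq: chart}
x_i=\bigl(t^{\alpha_i}z_{i0},\ \ldots,\ t\,z_{i,\alpha_i-1},\ 1,\ z_{i,\alpha_i+1},\ \ldots,\ z_{in_i}\bigr)\,.
\end{equation}
Then
\[
(t^jx_{ij})_j=t^{\alpha_i}\bigl(z_{i0},\ \ldots,\ z_{i,\alpha_i-1},\ 1,\ t\,z_{i,\alpha_i+1},\ \ldots,\ t^{n_i-\alpha_i}z_{in_i}\bigr)\,.
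\]
Hence $R_t(z)\coloneqq t^{-2\sum_id_i\alpha_i}f_t(x)^2/p(x)$ is a quotient of polynomials in $(t,z)$, and at $t=0$ its variables separate:
\[
R_0(z)=\frac{f(z^-)^2}{p(z^+)}\,.
\]
Here $z^-\in A^-_{\balpha}$ has coordinates $(z_{ij})_{j<\alpha_i}$, and $z^+\in A^+_{\balpha}$ has coordinates $(z_{ij})_{j>\alpha_i}$.

Let $a$ be one of the $N_{\balpha}$ points given by Lemma \ref{lem: numerator}, and let $b$ be the point given by Lemma \ref{lem: denominator}. Then $(a,b)$ is a critical point of $R_0$. The Hessian there is block diagonal, and its blocks are the Hessians of $f|_{A^-_{\balpha}}$ and $p|_{A^+_{\balpha}}$ multiplied by $2f(a)/p(b)$ and $-f(a)^2/p(b)^2$. It is therefore invertible. By the implicit function theorem, for small $t\neq0$ the function $f_t^2/p$ has $N_{\balpha}$ distinct nondegenerate critical points off $\{f_tp=0\}$ whose coordinates $z$ stay bounded as $t\to0$.

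For small $t$, the points obtained from two indices $\balpha\ne\bbeta$ are different. Indeed, say $\alpha_i<\beta_i$. By \eqref{eq: chart}, the ratio $(x_{i\alpha_i}:x_{i\beta_i})\in\PP^1$ equals $(1:O(1))$ at the points obtained from $\balpha$, and $(O(t):1)$ at those obtained from $\bbeta$. So Lemma \ref{lem: quotient} gives $\EDeg_Q(\sV_{\bd,\bn})\ge\sum_{\balpha}N_{\balpha}$, and \eqref{eq: FO} completes the proof.
\end{proof}

\begin{example}
For symmetric tensors we have $k=1$ and $N_\alpha=(d-1)^\alpha$, so
\[
\min_Q\EDeg_Q(\sV_{d,n})=1+(d-1)+\cdots+(d-1)^n\,.
\]
This equals $d$ for binary forms and $7$ for ternary cubics, the minima found in \cite[Corollaries 5.10 and 5.15]{KMQS}.\hfill$\diamondsuit$
\end{example}

\end{document}
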